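# Negative-Weight Shortest Paths by Random Ball Carving: A Short Proof of the Bringmann–Cassis–Fischer Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that one can find a shortest path tree or a negative cycle in Las Vegas time $O((m+n\log\log n)\log^2 n\log(nW))$, for integer edge weights at least $-W$. The algorithm carves out-balls around uniformly random vertices and recurses. It estimates no ball sizes, computes no strongly connected components, and needs no separate search for negative cycles. A quicksort-style symmetry bounds the recursion depth. The only nonelementary tool is Thorup's priority queue.

## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n\ge4$ vertices, $m$ edges and integer weights at least $-W$, where $W\ge1$. As in [BCF23], we use a word RAM whose words hold a vertex name or an edge weight. "With high probability" means with probability at least $1-n^{-\gamma}$ for any desired constant $\gamma$. We prove the main theorem of Bringmann, Cassis and Fischer.

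**Theorem 1** ([BCF23]). *There is a Las Vegas algorithm which, given $G$ and a source $s$, either computes a shortest path tree from $s$ or finds a negative cycle in $G$. It runs in time $O((m+n\log\log n)\log^2 n\log(nW))$ with high probability and in expectation.*

### Previous work

Bernstein, Nanongkai and Wulff-Nilsen [BNW22] obtained the first near-linear bound, $O(m\log^8 n\log W)$, and [BCF23] improved it to Theorem 1. Fischer, Haeupler, Latypov, Roeyskoe and Sulser [FHLRS25] gave a simple parallel algorithm, which has more logarithmic factors and uses a low-diameter decomposition as a black box. Li, Mowry and Rao [LMR25] replaced $\log^2 n$ by $\log n\log\log n$ using a more elaborate decomposition. Deterministic near-linear algorithms were found by Haeupler, Jiang and Saranurak [HJS25] and by Li [Li25b]. Duong [Duo26] matched the bound of Theorem 1 deterministically, using staged overlapping decompositions.

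The simplest proof of Theorem 1 that I know of is that of Li and Mowry [LM24]. It simplifies the search for negative cycles. It imports the decomposition, the Bellman–Ford/Dijkstra hybrid, the treatment of acyclic edges and the scaling reduction from [BNW22, BCF23].

### What is new

The running time is not new. The contribution is a simpler algorithm and proof, based on two arguments.

1. **Any random vertex will do as a center.** The decomposition of [BCF23, LM24] first finds out which vertices have small balls, so that every subproblem is smaller or has a smaller distance scale. We omit this step, and some subproblems then make neither kind of progress. Lemma 5 shows that a third quantity, the expected size of an in-ball, makes up for this on average. The algorithm never computes that quantity.

2. **One comparison walk handles negative cycles.** We stop when a stored walk has too many edges. Comparing with the lightest walk *within the edge limit* bounds the running time whether or not negative cycles exist (Lemma 3).

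| Step | [BCF23] | [LM24] | This paper |
|---|---|---|---|
| Choosing centers | $\Theta(\log n)$ Dijkstra runs per call, a concentration bound, light/heavy labels | imported | uniformly at random |
| Carving | out-balls and in-balls around light vertices | imported | out-balls, at most one of which is split |
| Ordering the pieces | strong components, topological sort | imported | order of creation |
| Conditioning on a successful decomposition | needed | needed | not needed |
| Negative cycles | threshold search with drift analysis | auxiliary weights, a leaf test, two running-time lemmas with two cases each | an edge counter |

The remaining ideas are known, and we prove all that we use. Potentials are from [Joh77], and scaling follows [Gol95, BNW22]. The hybrid algorithm is from [DI17, BNW22], and random-radius carving follows [Bar96]. Recursing on size and scale together, and the restart argument, are from [BCF23]. We use diameters and ordered pieces as in [FHLRS25]. Closing a long negative walk into a cycle is from [LM24], and [Li25b] has a related comparison argument in the deterministic setting.

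Random centers appear in the decompositions of [BFHL25, Li25a, LMR25], alongside a separate treatment of heavy vertices. Lemma 5 adapts to distances the random-pivot arguments used for reachability [CFHP05, Fin18].

### Notation and the one cited tool

Logarithms are base 2. A walk $P$ has $|P|$ edges, and edges of walks are always counted with multiplicity. For weights $w$ and a *potential* $\phi$ on the vertices, put
$$w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v).$$
This changes the weight of every $x$–$y$ walk by $\phi(x)-\phi(y)$, so it preserves the weight of closed walks.

We use Thorup's deterministic linear-space priority queue [Tho04]. On up to $n$ integer keys, it supports insert, decrease-key and find-min in $O(1)$ time, and delete in $O(\log\log n)$ time. Thus extracting a vertex $v$ and scanning its edges costs $O(\tau(v))$, where
$$\tau(v)=\deg_G(v)+\log\log n$$
and $\deg_G$ counts edges in both directions.

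## 2. The algorithm for one scaling step

Sections 2 and 3 prove the following proposition. Section 4 derives Theorem 1 from it.

**Proposition 2.** *Let $B$ be a positive integer, and let $w\ge-1$ be edge weights that are multiples of $1/B$, where $B$ and each $Bw(e)$ fit in $O(1)$ words. In expected time $O((m+n\log\log n)\log^2 n)$ one can find either*

- *a potential $\phi:V\to[-n,0]$ with $B\phi$ integral and $w_\phi\ge0$, or*
- *a closed walk $Z$ with $w(Z)<|Z|\le 2n$.*

Define the *length* of an edge by $\ell(e)=\max(w(e),0)$, so that $w\le\ell\le w+1$. Let $\operatorname{dist}_Y$ denote distance under $\ell$ in the induced subgraph $G[Y]$.

We call Solve$(V,n)$. A call Solve$(X,k)$ either returns a potential $d:X\to[-k,0]$ with $w_d\ge0$ on $G[X]$, or halts the entire recursion with a walk from which we obtain $Z$.

```
Solve(X, k):
    π := 0 on X
    if k ≥ 1:
        (X_1,k_1), ..., (X_q,k_q) := Carve(X, k)
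        for i = 1, ..., q:
            on X_i, set π := Solve(X_i, k_i) + i(k+1)
    return Repair(X, k, π)
```

### Carving

Let $L=\lceil2\log n\rceil$. Let $\xi=H+U$, where $H$ is the number of heads before the first tail in fair coin flips, and $U$ is independent and uniform in $[0,1)$. The random radius $r_k$ is defined by
$$\rho_k=\frac{k\,\xi}{4L},\qquad r_k=\min(\rho_k,\;k/4).$$

```
Carve(X, k):
    Y := X
    while Y is nonempty:
        pick z uniformly from Y, and an independent sample r of r_k
        S := { y in Y : dist_Y(z,y) ≤ r }
        C := ∅
        if |S| > |X|/2:  C := { y in S : dist_Y(y,z) ≤ r }
        output (S \ C, k) and then (C, ⌊k/2⌋), skipping empty sets
        Y := Y \ S
```

We call $C$ a *core*. The pieces $X_1,\dots,X_q$ are numbered in order of output, and they partition $X$. An edge is *cut* if it goes from an earlier piece to a later one.

If $|S|>|X|/2$ then $z\in C$. Hence every piece has $|X_i|<|X|$ or $k_i<k$, and the recursion is finite.

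### Repairing

Call an edge of $G[X]$ *bad* if $w_\pi(e)<0$, and *good* otherwise. Repair stores for each $v\in X$ a walk $P(v)$ in $G[X]$ ending at $v$, together with its weight $d(v)=w(P(v))$.

```
Repair(X, k, π):
    for v in X:  d(v) := 0;  P(v) := the zero-edge walk at v
    Q := X
    while Q is nonempty:                          // a round
        while Q is nonempty:                      // its Dijkstra pass
            extract from Q a vertex u minimizing d(u) − π(u)
            Relax every good edge leaving u
        Relax every bad edge whose tail was extracted in this round
    return d

Relax(u, v):
    if d(u) + w(u,v) < d(v):
        d(v) := d(u) + w(u,v);  P(v) := P(u) followed by (u,v)
        put v in Q (or update its key)
        if |P(v)| > k:  halt the entire recursion with P(v)
```

A walk is stored as an immutable record holding its last edge, its number of edges, and a pointer to the record of its prefix. So Relax takes constant time.

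## 3. Analysis

### 3.1 Repair and correctness

For $v\in X$, fix a walk $R_v$ of minimum weight among the walks in $G[X]$ that end at $v$ and have at most $k$ edges. It exists even if there are negative cycles, and it does not depend on $\pi$ or on how $X$ is carved. The zero-edge walk is a candidate, so $w(R_v)\le0$ and
$$\ell(R_v)\le w(R_v)+|R_v|\le k.\tag{1}$$

**Lemma 3.** *If $R_v$ has $b$ bad edges, then Repair extracts $v$ at most $b+1$ times. If Repair returns $d$, then $-k\le d\le0$ and $w_d\ge0$ on $G[X]$.*

*Proof.* A successful relaxation of a good edge $(u,v)$ gives $v$ the key $d(u)+w(u,v)-\pi(v)\ge d(u)-\pi(u)$. So the keys extracted during one pass never decrease. A vertex re-enters $Q$ only when its key strictly decreases, so it is extracted at most once per pass.

We claim that if a walk $R$ in $G[X]$ ends at $v$ and has $j$ bad edges, then $d(v)\le w(R)$ at the end of pass $j+1$, provided the run gets that far. We use induction on $|R|$. Labels never increase, so the claim holds for $|R|=0$. Otherwise, let $R$ be $R'$ followed by $e=(u,v)$, where $R'$ has $j'$ bad edges.

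At the end of pass $j'+1$ we have $d(u)\le w(R')$, and $Q$ is empty. So in one of the first $j'+1$ passes, $u$ was extracted with label at most $w(R')$. If $e$ is good, it was relaxed at once, and $j=j'$. If $e$ is bad, it was relaxed before the next pass, and $j=j'+1$. This proves the claim.

Thus $d(v)\le w(R_v)$ after pass $b+1$. Any later improvement makes $P(v)$ lighter than $R_v$. Then $P(v)$ has more than $k$ edges, and the algorithm halts. So $v$ is not extracted again. In particular, Repair terminates.

If Repair returns, then every edge $(u,v)$ has been relaxed since $d(u)$ last changed, so $w_d\ge0$. Each $P(v)$ has at most $k$ edges, each of weight at least $-1$, so $-k\le d(v)\le0$. ∎

If Solve$(V,n)$ returns, Lemma 3 gives the first outcome of Proposition 2. Suppose instead that a call $(X,k)$ halts with a walk $P$. Then $|P|=k+1$ and $w(P)<0$. We obtain the second outcome as follows.

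- **If $k=n$,** then $P$ visits some vertex $x$ twice. Both corresponding prefixes of $P$ were once stored as $P(x)$, the longer one later. Every update strictly lowers $d(x)$, so the closed walk $Z$ between the two visits has $w(Z)<0<|Z|$.

- **If $k<n$,** then $X$ lies in a core made by a call whose parameter $k^*$ satisfies $\lfloor k^*/2\rfloor=k$. Going through the center of that core, the end of $P$ can reach the start of $P$ within length $2\cdot k^*/4\le k+1$. One run of Dijkstra's algorithm on $(G,\ell)$ finds such a path. Appending it to $P$ gives a closed walk $Z$, and since $w\le\ell$, we have $w(Z)<k+1\le|Z|$.

In both cases $|Z|\le2n$. So the output is correct for all random choices, and it remains to bound the expected time.

Carve never looks at a potential. We may therefore imagine that the whole tree of calls, with all its carvings, is drawn in advance. An early halt only omits work.

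### 3.2 Few edges are bad

**Lemma 4.** *In a call $(X,k)$ with $k\ge1$, every bad edge is cut, and each edge $e$ of $G[X]$ is cut with probability at most $8L\,\ell(e)/k+1/n$.*

*Proof.* By Lemma 3 applied to the recursive calls, edges inside a piece are good, and the returned potentials lie in $[-k,0]$. An edge from $X_i$ to $X_j$ with $i>j$ is therefore good too:
$$w_\pi(e)\ge-1-k+(i-j)(k+1)\ge0.$$
So every bad edge is cut.

The density of $\xi$ at $x\ge0$ is $2^{-\lfloor x\rfloor-1}$. This is nonincreasing in $x$, and it equals $\Pr[\xi\ge\lfloor x\rfloor+1]\le\Pr[\xi\ge x]$. Hence, for every $a\ge0$ and every interval $J$ of length $|J|$,
$$\Pr[\rho_k\in J\mid\rho_k\ge a]\le 4L|J|/k.\tag{2}$$

Let $e=(u,v)$, and consider the iteration of Carve that removes $u$. If $e$ is cut, then $v\in Y$ and one of the following holds.

- We have $v\notin S$. Then $\operatorname{dist}_Y(z,u)\le r<\operatorname{dist}_Y(z,u)+\ell(e)$.
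- We have $v\in C$ and $u\notin C$. Then $\operatorname{dist}_Y(v,z)\le r<\operatorname{dist}_Y(v,z)+\ell(e)$.

Condition on which iteration this is, on all earlier iterations, and on $z$. This fixes both intervals. The only information about this iteration's uncapped radius is that $\rho_k\ge\operatorname{dist}_Y(z,u)$. By (2), $\rho_k$ lies in one of the two intervals with probability at most $8L\,\ell(e)/k$.

Finally, there are at most $n$ iterations, so the probability that $r\ne\rho_k$ in any of them is at most $n2^{-L}\le1/n$. ∎

### 3.3 The recursion is shallow

**Lemma 5.** *Each vertex $v$ lies in $O(\log n)$ calls in expectation.*

*Proof.* For a call $(X,k)$ with $v\in X$, define
$$\mu(X,k)=\sum_{y\in X}\Pr[r_k\ge\operatorname{dist}_X(y,v)],\qquad \Phi(X,k)=k\,|X|\,\mu(X,k).$$
Thus $\mu$ is the expected size of an in-ball around $v$. We have $1\le\mu\le n$, and so $1\le\Phi\le n^3$ when $k\ge1$.

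Let $k\ge1$, and let $(X',k')$ be the child call containing $v$. We show that
$$\mathbb E\,\Phi(X',k')\le\tfrac34\,\Phi(X,k).\tag{3}$$

Condition on which iteration of Carve removes $v$, and on all earlier iterations. This fixes $Y$. For $y\in Y$ put $p(y)=\Pr[r_k\ge\operatorname{dist}_Y(y,v)]$, where $r_k$ is a fresh sample, and write $p(A)=\sum_{y\in A}p(y)$. Deleting vertices can only increase distances, and lowering $k$ scales the radius down. Since $X'\subseteq Y\subseteq X$,
$$\mu(X',k')\le p(X')\le p(Y)\le\mu(X,k).\tag{4}$$

The center $z$ is chosen uniformly, and a center $y$ captures $v$ with probability $p(y)$. So under our conditioning, $\Pr[z=y]=p(y)/p(Y)$. For $x\in Y$, let
$$F(x)=\{y\in Y:\operatorname{dist}_Y(x,y)<\operatorname{dist}_Y(y,x)\}.$$
We never have both $y\in F(x)$ and $x\in F(y)$. Therefore
$$\mathbb E\,p(F(z))=\frac1{p(Y)}\sum_{x\in Y}\sum_{y\in F(x)}p(x)p(y)\le\frac{p(Y)}2.\tag{5}$$

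There are two possibilities for the child.

- **Either $|S|\le|X|/2$ or $X'$ is the core.** Then $k'|X'|\le k|X|/2$, so (4) gives $\Phi(X',k')\le k|X|\,p(Y)/2$.
- **Otherwise $|S|>|X|/2$ and $X'=S\setminus C$.** Then every $y\in X'$ has $\operatorname{dist}_Y(z,y)\le r<\operatorname{dist}_Y(y,z)$. So $X'\subseteq F(z)$, and (4) gives $\Phi(X',k')\le k|X|\,p(F(z))$.

As $0\le p(F(z))\le p(Y)$, in both cases
$$\Phi(X',k')\le k|X|\cdot\frac{p(Y)+p(F(z))}2.$$
Taking expectations and applying (5) and (4) proves (3).

Let $\Phi_t$ be the value of $\Phi$ for the depth-$t$ call containing $v$, or $0$ if there is none. By (3), $\mathbb E\,\Phi_t\le n^3(3/4)^t$. By Markov's inequality, $v$ lies in a depth-$t$ call with $k\ge1$ with probability at most $\min(1,n^3(3/4)^t)$. These bounds sum to $O(\log n)$, and $v$ lies in only one call with $k=0$. ∎

### 3.4 Running time

**Cost of Carve.** Each ball $S$ is found by a Dijkstra search that inserts a vertex only when its tentative distance is at most $r$. This costs $O(\sum_{v\in S}\tau(v))$. The balls are disjoint, so at most one of them has more than $|X|/2$ vertices and needs a backward search.

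We reuse one priority queue, test set membership by marking vertices, and keep $Y$ in an array with position pointers. Radii are sampled exactly in expected constant time. Indeed, all distances are multiples of $1/B$, so only
$$\lfloor Br\rfloor=\Big\lfloor \min\big(BkH+\lfloor BkU\rfloor,\;BkL\big)\big/(4L)\Big\rfloor$$
matters, and $\lfloor BkU\rfloor$ is a uniform integer in $[0,Bk)$. Hence Carve takes expected time $O(\sum_{v\in X}\tau(v))$.

**Total cost.** In each call $(X,k)$, charge every $v\in X$ the amount
$$\tau(v)\cdot\big(1+\text{the number of cut edges on }R_v\big).$$
If $k=0$, then $R_v$ has no edges and the charge is $\tau(v)$. By Lemmas 3 and 4, these charges cover the work of the call, excluding its recursive calls, up to a constant factor.

Condition on all carvings at depths less than $t$. This determines whether $v$ lies in a depth-$t$ call and, if so, determines $X$, $k$ and $R_v$. That call's own carving uses fresh randomness. For $k\ge1$, Lemma 4 and (1) bound the expected number of cut edges on $R_v$ by
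$$8L\,\ell(R_v)/k+|R_v|/n\le8L+1.$$
So the expected charge to $v$ at depth $t$ is at most $(8L+2)\,\tau(v)$ times the probability that $v$ lies in a depth-$t$ call. Summing over $t$ and using Lemma 5 gives $O(\tau(v)\log^2n)$. Summing over $v$ gives $O((m+n\log\log n)\log^2n)$.

Constructing $Z$ costs at most one more Dijkstra run. This proves Proposition 2. ∎

## 4. Proof of Theorem 1

**Scaling.** Let $c_0$ denote the input weights. Put $c=2n\,c_0$ and $N=\lceil\log(nW)\rceil+1$. We run $N$ phases, with $B=2^{N-1},\dots,2,1$. At the start of each phase, $c$ is integral, satisfies $c\ge-2B$, and equals $(2n\,c_0)_\psi$ for some potential $\psi$. This holds initially.

In each phase, apply Proposition 2 to $w=c/B+1$.

- If it gives a closed walk $Z$, then $2n\,c_0(Z)=c(Z)=B(w(Z)-|Z|)<0$. Split $Z$ into simple cycles in linear time. One of them is negative, so output it and stop.
- If it gives a potential $\phi$, replace $c$ by $c_{B\phi}=B(w_\phi-1)\ge-B$. This maintains the invariant.

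A phase changes $\psi$ by at most $nB$ at each vertex, so all numbers fit in $O(1)$ words. Queue keys become nonnegative integers after multiplying by $B$ and adding a common offset.

**The tree.** After the last phase, $c\ge-1$. Every simple cycle $Z$ then has $2n\,c_0(Z)=c(Z)\ge-n$, and so $c_0(Z)\ge0$ by integrality. Thus $G$ has no negative cycle.

Run Dijkstra's algorithm from $s$ with the nonnegative weights $c+1$. Under these weights, a simple $s$–$v$ path $P$ weighs
$$2n\,c_0(P)+|P|+\psi(s)-\psi(v).$$
Since $0\le|P|<n$, a path that minimizes this also minimizes $c_0(P)$. So the tree found is a shortest path tree for $c_0$.

**High probability.** Let $T=O((m+n\log\log n)\log^2n)$ be the bound on the expected time in Proposition 2. Restart a phase whenever an attempt exceeds $2T$ steps. By Markov's inequality, each attempt succeeds with probability at least $1/2$, whatever happened before. So the expected number of attempts is at most $2N$.

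Let $K$ be binomial with parameters $t$ and $1/2$. The probability that more than $t$ attempts are needed is at most
$$\Pr[K<N]\le2^N\,\mathbb E\,2^{-K}=2^N(3/4)^t.$$
For $t=\lceil3(\gamma+1)N\rceil$, this is at most $2^{-\gamma N}\le n^{-\gamma}$. The running time is therefore
$$O(TN)=O((m+n\log\log n)\log^2n\log(nW))$$
with high probability and in expectation, and the output is always correct. ∎
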